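\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{pb}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathsf U}
\newcommand{\K}{\mathsf K}
\newcommand{\A}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Classification of $H_1$-spaces for L\'evy filtrations]{Isomorphic classification of $H_1$-spaces\\ for Brownian and L\'evy filtrations}
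\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the martingale Hardy spaces $H_1$ of L\'evy filtrations up to linear isomorphism. Brownian motions of all dimensions, and all L\'evy processes with a Gaussian part or an infinite L\'evy measure, give the same Banach space. This space is not isomorphic to a complemented subspace of any $H_1$-space in discrete time. The main tool is a realization of Brownian motion in a filtration generated by countably many independent variables, which at each time knows very little about the future of the motion.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To a filtration $\F$ one attaches the Hardy space $H_p(\F)$ of martingales whose maximal function is in $L_p$. For $1<p<\infty$ this is just $L_p(\F_\infty)$, by Doob's inequality. For $p=1$ the Banach space depends on the filtration, and one would like to know how. Maurey \cite{Mau} proved that the $H_1$-space of the dyadic filtration is isomorphic to the Hardy space of the disc, and asked for the isomorphic classification of the spaces $H_1$ of increasing sequences of $\sigma$-fields. M\"uller \cite{Mu1} settled the case of finite $\sigma$-fields, where there are three infinite dimensional types, and later treated spaces of homogeneous type \cite{Mu2}. In the opposite direction, Bourgain \cite{Bou} showed that the Hardy space of the polydisc remembers the number of variables. We refer to \cite{Mu3,Mu4} for this theory.

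This paper deals with the classification problem in continuous time. Let $B^d$ be a Brownian motion of dimension $1\le d\le\infty$, where $B^\infty$ is a sequence of independent linear Brownian motions, and let $H_1(B^d)$ be the Hardy space of its filtration. Does $H_1(B^d)$ depend on $d$? Is it isomorphic to the Hardy space of a filtration in discrete time? As far as we know both questions have remained open; we have not found them treated in the literature. The methods of \cite{Mau,Mu1} rely on unconditional bases, and there are none here because $H_1(B^d)$ contains $L_1$. Moreover $d$ is an invariant of the filtration, its multiplicity \cite{DV}, which survives continuous changes of clock and equivalent changes of probability. We will see that the Banach space nevertheless forgets it.

Our model space is easy to describe. Let $L$ be a countable linearly ordered set and let $(\xi_q)_{q\in L}$ be independent uniform variables on $[0,1]$. We set
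$$\U(L)=\Big\{(f_q)_{q\in L}:\ f_q\in L_1\big(\sigma(\xi_p:p\le q)\big),\ \|f\|=\E\Big(\sum_q f_q^2\Big)^{1/2}<\infty\Big\},\qquad \U=\U(\Q).$$
Recall that $\F$ is \emph{immersed} in $\G$ if every $\F$-martingale is a $\G$-martingale. Let $\W$ be the filtration generated by $B^\infty$ and an independent Poisson random measure on $\R_+\times\R_+$ with Lebesgue intensity. We say that a filtration is \emph{of L\'evy type} if it is isomorphic to a filtration immersed in $\W$.

\begin{theorem}\label{main}
For every $1\le d\le\infty$, the space $H_1(B^d)$ is isomorphic to $\U$. More generally, $H_1(\F)$ is isomorphic to $\U$ whenever $\F$ is of L\'evy type and has a nonconstant continuous martingale.
\end{theorem}

This covers every nontrivial filtration immersed in a Brownian one. Examples are the filtration of a Brownian motion stopped on leaving a domain, and that of a nondeterministic diffusion with Lipschitz coefficients started at a point. The second question has a negative answer.

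\begin{theorem}\label{nondiscrete}
Let $(\G_n)_{n\ge0}$ be any increasing sequence of $\sigma$-fields. Then $\U$ is not isomorphic to a complemented subspace of $H_1((\G_n))$.
\end{theorem}

For L\'evy processes we obtain a complete classification.

\begin{theorem}\label{levy}
Let $\F$ be the filtration of a nondeterministic L\'evy process in $\R^d$, indexed by $\R_+$.
\begin{enumerate}
\item[(i)] If the process has a Gaussian part or an infinite L\'evy measure, then $H_1(\F)$ is isomorphic to $\U(\Q)$.
\item[(ii)] Otherwise it is a compound Poisson process with drift, and $H_1(\F)$ is isomorphic to $\U(\N)$.
\end{enumerate}
These two spaces are not isomorphic.
\end{theorem}

By Pe\l czy\'nski's decomposition method, the isomorphisms follow from complemented embeddings in both directions. The difficult one is that of $H_1(B^\infty)$ into $\U$. A filtration generated by independent variables revealed at fixed times has no nonconstant continuous martingale, so Brownian motion cannot be immersed in it. We show that a weaker relation, in which the large filtration may anticipate the small one a little at each time, still gives a bounded projection. We then build such a Brownian motion as a sum of delayed moving averages of independent white noises.

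Two earlier ideas are related to this construction. The first is the similarity theory of nests due to Andersen, Larson and Davidson \cite{And,Lar,Dav}, where multiplicity is lost when unitaries are replaced by isomorphisms. The second is the measurement of the dependence between past and future of a Gaussian process by the Hilbert--Schmidt norm of a Hankel operator. It goes back to Ibragimov and Solev, and Tsirelson \cite{Tsi} exploits it with slowly varying spectral densities.

Here is the plan. Section \ref{s1} collects the notation and the classical facts that we need. The two complementation tools are proved in Section \ref{s2}. They are applied to Brownian filtrations in Section \ref{s3} and to filtrations with jumps in Section \ref{s4}. Section \ref{s5} gives the reverse embeddings and Theorem \ref{main}. Theorems \ref{nondiscrete} and \ref{levy} are proved in Section \ref{s6}, and the Appendix lists two remaining problems.

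Scalars are real; the proofs apply to complex scalars as well. We write $X\simeq Y$ if the Banach spaces $X$ and $Y$ are isomorphic, and $X\prec Y$ if $X$ is isomorphic to a complemented subspace of $Y$. The latter means that $QJ=\mathrm{id}_X$ for some bounded maps $J:X\to Y$ and $Q:Y\to X$.

\section{Preliminaries}\label{s1}

\subsection{Filtrations and Hardy spaces}

Our references for stochastic calculus are \cite{DM,JS,RY}. Filtrations on $\R_+$ are complete and right continuous, and $\F^X$ denotes the one generated by $X$. By Davis' inequality we may norm $H_1(\F)$ either by $\E\sup_t|M_t|$ or by $\E[M]_\infty^{1/2}$, where $[M]_0=M_0^2$. If $\F$ is immersed in $\G$ and $T$ is an $\F$-stopping time, then
\begin{equation}\label{imm}
\E(g|\F_\infty)=\E(g|\F_T)\quad\mbox{for } g\in L_1(\G_T).
\end{equation}
Conditioning on $\F_\infty$ therefore shows that $H_1(\F)\prec H_1(\G)$.

We will use two spaces of integrands. The first, $\A(\F)$, consists of the predictable $\ell_2$-valued processes $h$ with
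$$\|h\|=\E\Big(\int_0^\infty|h_s|^2ds\Big)^{1/2}<\infty.$$
The second is attached to a countable family $T=(T_i)$ of finite stopping times, repetitions being allowed:
$$\K(\F,T)=\Big\{(f_i):\ f_i\in L_1(\F_{T_i}),\ \|f\|=\E\Big(\sum_if_i^2\Big)^{1/2}<\infty\Big\}.$$

By a \emph{Poisson measure} we mean a Poisson random measure $N$ on $\R_+\times E$ with intensity $dt\otimes\nu$, where $E$ is a standard Borel space and $\nu$ is $\sigma$-finite, infinite and diffuse. All such measure spaces $(E,\nu)$ are isomorphic, so $\F^N$ is unique up to isomorphism. A \emph{jump time} of $N$ is a finite $\F^N$-stopping time $T$ such that $N(\{T\}\times E)=1$ a.s. By the L\'evy--It\^o decomposition, the filtration of a L\'evy process in $\R^d$ is of L\'evy type.

Let $X$ be a copy of $B^\infty$ independent of $N$, so that $\W=\F^X\vee\F^N$. Let $T=(T_i)$ be a family of jump times with disjoint graphs which exhausts the points of $N$. Then
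\begin{equation}\label{rep}
H_1(\F^X)\simeq\R\oplus\A(\F^X)\quad\mbox{and}\quad H_1(\W)\simeq\R\oplus\A(\W)\oplus\K(\W,T).
\end{equation}
Indeed, by the martingale representation theorem, the continuous part of $M\in H_1(\W)$ is of the form $\int h\,dX$ and
$$[M]_\infty=M_0^2+\int_0^\infty|h_s|^2ds+\sum_i(\Delta M_{T_i})^2.$$
So $M\mapsto(M_0,h,(\Delta M_{T_i})_i)$ is an isomorphic embedding. It is onto because $T_i$ is totally inaccessible, so that every $f\in L_1(\W_{T_i})$ is the only jump of a purely discontinuous martingale. The case of $\F^X$ is the same without jumps.

\subsection{Fefferman's inequality in the discrete case}

Let $(\G_n)$ be a filtration indexed by an interval of $\Z$. For adapted sequences with values in a separable Hilbert space we put
$$\|g\|=\E\Big(\sum_n|g_n|^2\Big)^{1/2}\quad\mbox{and}\quad \|\psi\|_*=\sup_n\Big\|\E\Big(\sum_{k\ge n}|\psi_k|^2\,\Big|\,\G_n\Big)\Big\|_\infty^{1/2}.$$
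The following duality is classical (see \cite{Gar}).

\begin{lemma}\label{feff}
\begin{enumerate}
\item[(i)] We have $\E\sum_n|g_n||\psi_n|\le\sqrt2\,\|g\|\,\|\psi\|_*$.
\item[(ii)] Every functional of norm at most $1$ for $\|\cdot\|$ has the form $g\mapsto\E\sum_n\langle g_n,\psi_n\rangle$, with $\psi$ adapted and $\|\psi\|_*\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $g$ be finitely supported and $S_n=(\sum_{k\le n}|g_k|^2)^{1/2}$. We have $\E\sum_n|g_n|^2/S_n\le2\|g\|$ and
$$\E\sum_nS_n|\psi_n|^2=\E\sum_k(S_k-S_{k-1})\sum_{n\ge k}|\psi_n|^2\le\|g\|\,\|\psi\|_*^2.$$
We conclude by Cauchy--Schwarz. For (ii), the functional is given on the $n$-th coordinate by a bounded $\G_n$-measurable $\psi_n$. Let $A\in\G_n$ and $R=\sum_{k=n}^{n'}|\psi_k|^2$. Testing on $(\one_A\psi_k)_{n\le k\le n'}$ gives $\E\one_AR\le\E\one_AR^{1/2}$, whence $\E\one_AR\le\P(A)$.
\end{proof}

\subsection{The space $\U$}

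Let $(\eta_j)$ be countably many independent variables with values in standard Borel spaces, and let $a_j\ge0$. We call $\G_t=\sigma(\eta_j:a_j\le t)$, completed, a \emph{product filtration}. It is right continuous by Kolmogorov's zero-one law.

\begin{lemma}\label{product}
If $\G$ is a product filtration and the times $t_i$ are deterministic, then $\K(\G,(t_i))\prec\U$.
\end{lemma}

\begin{proof}
Order the disjoint union of the two index sets according to the times $a_j$ and $t_i$. In case of a tie put the $j$'s before the $i$'s, and break the remaining ties arbitrarily. Let $\iota$ be an increasing embedding of this order into $\Q$, and realize $\eta_j$ as a function of $\xi_{\iota(j)}$. Placing $f_i$ at the coordinate $\iota(i)$ is an isometry into $\U$. A contractive left inverse sends $g$ to the family of conditional expectations of the $g_{\iota(i)}$ given all the $\eta_j$'s.
\end{proof}

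\begin{lemma}\label{pel}
We have $\U\simeq\ell_1(\U)$. If $X\prec\U$ and $\U\prec X$, then $X\simeq\U$.
\end{lemma}

\begin{proof}
Let $(A_n)$ be an infinite $\sigma(\xi_0)$-measurable partition into sets of positive measure. Consider the $f\in\U$ supported by the positive rationals such that each $f_q$ depends only on this partition and on $(\xi_p)_{0<p\le q}$. They form a subspace isometric to $\ell_1(\U)$, which is complemented by a conditional expectation. Thus $Y=\ell_1(\U)$ satisfies $Y\prec\U\prec Y$ and $Y\simeq\ell_1(Y)$. By Pe\l czy\'nski's method \cite{Pel}, every $X$ with $X\prec Y\prec X$ is isomorphic to $Y$. This gives both assertions.
\end{proof}

\section{Complementation results}\label{s2}

In this section we first show that $\K(\F,T)$ is complemented in $\K(\G,T)$ under a hypothesis weaker than immersion. We then factor $\A(\F)$ through spaces of the form $\K(\F,T)$.

\begin{defi}\label{almost}
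Let $\F_t\subset\G_t$ be two filtrations, in discrete or continuous time. We say that $\F$ is almost immersed in $\G$ if for each $t$ there is a $\G_t$-measurable variable $d_t\ge0$ with $\E(d_t|\F_t)\le\frac18$ such that
$$|\P(A|\G_t)-\P(A|\F_t)|\le d_t\quad\mbox{a.s., for each } A\in\F_\infty.$$
\end{defi}

We then set $E_t=\{d_t\le\frac14\}$ and $w_t=\one_{E_t}/\P(E_t|\F_t)$. By Markov's inequality, $0\le w_t\le2$. Clearly $\E(w_t|\F_t)=1$.

\subsection{The discrete case}

The next proof uses the stopping time argument of John and Nirenberg.

\begin{lemma}\label{discproj}
Let $(\F_k)_{k\ge0}$ be almost immersed in $(\G_k)_{k\ge0}$. For every $\G$-adapted $\ell_2$-valued sequence $g$,
$$\big\|\big(\E(w_kg_k|\F_k)\big)_k\big\|\le9\|g\|.$$
\end{lemma}

\begin{proof}
We may assume that $g$ is finitely supported. Let $\psi$ be $\F$-adapted with $\|\psi\|_*\le1$ relative to $\F$, and put $R_k=\sum_{l\ge k}\one_{E_l}|\psi_l|^2$. It suffices to prove that $\E(R_k|\G_k)\le10$. Indeed, Lemma \ref{feff} (i) in $\G$ then bounds $\E\sum_k\langle w_kg_k,\psi_k\rangle$ by $2\sqrt{20}\,\|g\|$, and we conclude by Lemma \ref{feff} (ii) in $\F$.

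The event $\{\sum_{j\ge l}|\psi_j|^2>4\}$ belongs to $\F_\infty$ and has probability at most $\frac14$ given $\F_l$. On $E_l$, it has probability at most $\frac12$ given $\G_l$. Splitting according to the first $l\ge k$ for which $E_l$ occurs, we get
$$\P(R_k>4|\G_k)\le\tfrac12\quad\mbox{for every } k.$$
Fix $k$ and an integer $j\ge0$. Let $\rho$ be the first index at which the partial sums of the series $R_k$ exceed $5j$. The terms of this series are at most $1$, so $R_k>5(j+1)$ forces $\rho<\infty$ and $R_\rho>4$. Hence
$$\P(R_k>5(j+1)|\G_k)\le\tfrac12\P(R_k>5j|\G_k),$$
and $\E(R_k|\G_k)\le5\sum_{j\ge0}2^{-j}=10$.
\end{proof}

\subsection{The continuous case}

We now take a weak limit of the discrete projections along finer and finer partitions. Junge and Perrin \cite{JP} construct projections onto Hardy spaces for continuous filtrations in this way.

\begin{prop}\label{contproj}
Let $\F$ be almost immersed in $\G$, and let $T$ be a countable family of finite $\F$-stopping times. Then $\K(\F,T)$ is $9$-complemented in $\K(\G,T)$.
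\end{prop}

\begin{proof}
Let $T_i^n$ be the least multiple of $2^{-n}$ which is at least $T_i$. For $g\in\K(\G,T)$ we set
$$(P_ng)_i=\E\big(w_{T_i^n}\,g_i\,\big|\,\F_{T_i^n}\big).$$
Apply Lemma \ref{discproj}, on the grid $2^{-n}\N$, to the $\ell_2$-valued sequence $k\mapsto(g_i\one_{\{T_i^n=k2^{-n}\}})_i$. It gives $\|P_ng\|_{L_1(\ell_2)}\le9\|g\|$. Moreover $P_nf=f$ for $f\in\K(\F,T)$.

For fixed $i$ the variables $(P_ng)_i$ are dominated by conditional expectations of $2|g_i|$, so they are uniformly integrable. Let $(Pg)_i$ be their weak limit in $L_1$ along a fixed free ultrafilter. It is measurable for $\bigcap_n\F_{T_i^n}=\F_{T_i}$. Weak lower semicontinuity of the norm, applied to finitely many coordinates at a time, gives $\|Pg\|\le9\|g\|$. So $P$ is the required projection.
\end{proof}

\subsection{Predictable processes}

The next result rests on a one-sided Calder\'on reproducing formula. Formulas of this kind are used for instance by Rychkov \cite{Ryc}.

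\begin{prop}\label{calderon}
There are numbers $0\le s_i<t_i$, $i\in\N$, such that $\A(\F)\prec\K(\F,T)$ for every filtration $\F$ and every family of stopping times with $s_i\le T_i\le t_i$.
\end{prop}

\begin{proof}
We will find two Bessel sequences $(u_i)$ and $(v_i)$ in $L_2(\R_+;\ell_2)$, with $v_i$ supported in $[0,s_i]$ and $u_i$ in $(t_i,\infty)$, such that $h=\sum_i\langle h,v_i\rangle u_i$ for all $h$. The maps $Jh=(\langle h,v_i\rangle)_i$ and $Qf=\sum_if_iu_i$, applied pathwise, then give the result. Working coordinate by coordinate, it is enough to do this in $L_2(\R_+)$.

The function $\varphi(z)=ze^{-z}/(1+z)^2$ is the Laplace transform of a real integrable function supported in $[1,\infty)$. It satisfies $|\varphi(z)|\le|z|/(1+|z|^2)$ for $\mathrm{Re}\,z\ge0$. So $\int_0^\infty\varphi(\lambda z)^2\,d\lambda/\lambda$ is holomorphic for $\mathrm{Re}\,z>0$ and continuous up to the boundary, away from $0$. It equals a constant $c>0$ on the positive axis, hence everywhere.

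Let $C_\lambda$ be the convolution operator on $L_2(\R_+)$ with symbol $\varphi(i\lambda\xi)$. Its kernel is supported in $[\lambda,\infty)$. By Plancherel's theorem the maps
$$(Sh)(\lambda,s)=(C_\lambda h)(s)\quad\mbox{and}\quad RF=\frac1c\int_0^\infty C_\lambda F(\lambda,\cdot)\,\frac{d\lambda}\lambda$$
are bounded between $L_2(\R_+)$ and $L_2(\R_+^2,\frac{d\lambda}{\lambda}ds)$, and $RS=\mathrm{id}$. Choose an orthonormal basis $(e_i)$ of the latter space such that each $e_i$ is supported in one of the boxes
$$[2^n,2^{n+1})\times[k2^n,(k+1)2^n),\qquad n\in\Z,\ k\ge0.$$
Then $v_i=S^*e_i$ and $u_i=Re_i$ have the required properties, with $s_i=k2^n$ and $t_i=(k+1)2^n$.
\end{proof}

\section{Brownian filtrations}\label{s3}

Our goal here is to show that the filtration of $B^\infty$ is almost immersed in a product filtration. We begin with the deterministic part of the construction.

\subsection{A partition of unity}

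We write $\hat k(\xi)=\int k(s)e^{-i\xi s}ds$.

\begin{lemma}\label{unity}
For every $\eps>0$ there is a sequence of real functions $k_n\in L_2(\R_+)$ such that
$$\sum_n|\hat k_n|^2=1\ \mbox{ a.e.}\quad\mbox{and}\quad\sum_n\int_0^\infty s\,k_n(s)^2ds<\eps.$$
\end{lemma}

\begin{proof}
All the functions in this proof are bounded and holomorphic on $\Pi=\{\mathrm{Re}\,z>0\}$, continuous on $\overline\Pi$, real on the positive axis, and take values in some $\C^r$. Let $\|\cdot\|_2$ be the $L_2$-norm for the area measure on $\Pi$, and let $D(f)=\|f'\|_2$. This quantity is invariant under the dilations $f_R(z)=f(z/R)$. By the Leibniz rule and a change of variables,
$$D(f\otimes g_R)\le\big\||f'|\,|g_R|\big\|_2+\big\||f_{1/R}|\,|g'|\big\|_2.$$
If $D(f)$ and $D(g)$ are finite, dominated convergence gives
\begin{equation}\label{leibniz}
\limsup_{R\to\infty}D(f\otimes g_R)\le|g(0)|\,D(f)+D(g)\limsup_{z\to\infty}|f(z)|.
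\end{equation}

We claim that for each $\delta>0$ there is a pair $(\ell,h)$ such that
\begin{equation}\label{pair}
|\ell|^2+|h|^2=1\mbox{ on } i\R,\qquad \ell\in H^2(\Pi),\qquad h(0)=0,\qquad D(\ell),D(h)<\delta.
\end{equation}
For $0<\alpha<\frac12$ put
$$\Theta(w)=\frac{\big(1,\ \sqrt{2\cos\pi\alpha}\;w,\ w^2\big)}{1+w^2}\quad\mbox{and}\quad\theta(z)=\Theta(z^\alpha).$$
If $z\in i\R$ and $w=z^\alpha$, then $|1+w^2|^2=1+2\cos(\pi\alpha)|w|^2+|w|^4$. Thus $|\theta|=1$ on $i\R$. The map $z\mapsto z^\alpha$ sends $\Pi$ conformally onto the sector $|\arg w|<\pi\alpha/2$, where $|\Theta'(w)|\le C/(1+|w|^2)$ with an absolute constant $C$. Hence $D(\theta)^2=O(\alpha)$, and we fix $\alpha$ such that $D(\theta)<\delta$.

Write $\theta=(u,v)$, where $v$ is the last coordinate. Then $u$ tends to $0$ at infinity and $v(0)=0$. The function $p(z)=1/(1+z)$ satisfies $D(p)<\infty$, and $|p|^2+|1-p|^2=1$ on $i\R$. By \eqref{leibniz}, the pair
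$$\ell=u\,p_R,\qquad h=\big(u\,(1-p_R),\ v\big)$$
satisfies \eqref{pair} when $R$ is large. This proves the claim. Note that \eqref{pair} is preserved by dilations and implies $|\ell|,|h|\le1$ on $\Pi$.

We now iterate. Let $\delta_n=2^{-n}\delta_0$ and $F_0=1$. Suppose that $|F_{n-1}|\le1$ and $D(F_{n-1})<\delta_{n-1}$. Take a pair $(\ell_n,h_n)$ satisfying \eqref{pair} for $\delta_n$, and set
$$F_n=F_{n-1}\otimes h_n,\qquad G_n=F_{n-1}\otimes\ell_n.$$
Since $h_n(0)=0$, after a large dilation of the pair we have $D(F_n)<\delta_n$ by \eqref{leibniz}, and $|h_n(i\xi)|\le\frac12$ for $|\xi|\le n$. On $i\R$ we get $|G_n|^2=|F_{n-1}|^2-|F_n|^2$ and $F_n\to0$, so $\sum_n|G_n|^2=1$. Also $G_n\in H^2(\Pi)$ and $D(G_n)\le\delta_{n-1}+\delta_n$.

By the Paley--Wiener theorem, each coordinate $g$ of each $G_n$ is the Laplace transform of a real function $k\in L_2(\R_+)$. Plancherel's theorem on vertical lines gives $D(g)^2=\pi\int s\,k(s)^2ds$. For $\delta_0$ small, these functions $k$ form the required sequence.
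\end{proof}

\subsection{Brownian motion in a product filtration}

\begin{theorem}\label{gauss}
There exist a copy $X$ of $B^\infty$, independent variables $(\eta_j)_{j\in\N}$ with values in standard Borel spaces, and numbers $0<a_j<b_j$ such that
\begin{enumerate}
\item[(i)] $\F^X_t\subset\sigma(\eta_j:b_j\le t)$ for all $t$, up to null sets;
\item[(ii)] $\F^X$ is almost immersed in the product filtration $\G_t=\sigma(\eta_j:a_j\le t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first work on the time axis $\R$. For each $m$ we apply Lemma \ref{unity} with a small enough $\eps_m$, and translate each of the resulting functions slightly to the right. We obtain numbers $\delta_{mn}>0$ and real functions $k_{mn}\in L_2(\R)$, supported in $[\delta_{mn},\infty)$, with
$$\sum_n|\hat k_{mn}|^2=1\mbox{ a.e. for each } m,\qquad\sum_{m,n}\int(s+\delta_{mn})\,k_{mn}(s)^2ds\le\frac1{32}.$$
Let $H=L_2(\R;\ell_2)$. By the first property, the formula
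$$(Vh)_{mn}(u)=\int k_{mn}(s-u)h_m(s)\,ds$$
defines an isometry $V$ from $H$ into $\bigoplus_{m,n}L_2(\R)$. Let $W=(W_{mn})$ be the isonormal Gaussian process on this direct sum, that is, a family of independent white noises. Then $x(h)=W(Vh)$ is an isonormal process on $H$. Let $H_t$ be the subspace of functions supported in $(-\infty,t]$, and let $\F_t=\sigma(x(h):h\in H_t)$.

The index $j$ runs over the triples $(m,n,l)$ with $l\in\Z$. We put $a_j=l\delta_{mn}$ and $b_j=(l+1)\delta_{mn}$, and we let $\eta_j$ be the restriction of $W_{mn}$ to $[a_j,b_j]$, seen as a Brownian path. If $h\in H_t$, then $(Vh)_{mn}$ is supported in $(-\infty,t-\delta_{mn}]$. This gives (i).

To prove (ii), fix $t$. The $\sigma$-field $\G_t$ is generated by the restrictions of the $W_{mn}$ to half-lines $(-\infty,t_{mn}]$, where $t<t_{mn}\le t+\delta_{mn}$. Let $\pi$ be the corresponding orthogonal projection of the direct sum, and let $\Gamma$ be the restriction of $\pi V$ to $H_t^\perp$. Its Hilbert--Schmidt norm satisfies
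$$\|\Gamma\|_{HS}^2\le\sum_{m,n}\int_{s>t}\int_{u<t+\delta_{mn}}k_{mn}(s-u)^2\,du\,ds=\sum_{m,n}\int(s+\delta_{mn})\,k_{mn}(s)^2ds\le\frac1{32}.$$
Let $(e_r)$ be an orthonormal basis of $H_t^\perp$ with $\Gamma^*\Gamma e_r=c_re_r$, so that $\sum_rc_r\le\frac1{32}$. The vectors $(1-\pi)Ve_r$ are orthogonal, with squared norms $1-c_r$. Put $\mu_r=W(\Gamma e_r)$. The conditional law of $(x(e_r))_r$ given $\G_t$ is then $\bigotimes_r\mathcal N(\mu_r,1-c_r)$, while its conditional law given $\F_t$ is $\bigotimes_r\mathcal N(0,1)$. The relative entropy of the first law with respect to the second is
$$\frac12\sum_r\big(\mu_r^2-c_r-\log(1-c_r)\big)\le\frac12\sum_r(\mu_r^2+c_r).$$
The $\sigma$-field $\F_\infty$ is generated by $\F_t$ and the $x(e_r)$'s, and $\F_t\subset\G_t$. So Pinsker's inequality yields, for $A\in\F_\infty$,
$$|\P(A|\G_t)-\P(A|\F_t)|\le d_t:=\frac12\Big(\sum_r(\mu_r^2+c_r)\Big)^{1/2}.$$
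For $h\in H_t$ we have $\pi Vh=Vh$, hence $\langle\Gamma e_r,Vh\rangle=\langle e_r,h\rangle=0$. The Gaussian family $(\mu_r)$ is therefore independent of $\F_t$, and
$$\E(d_t|\F_t)=\E d_t\le\frac12\Big(2\sum_rc_r\Big)^{1/2}\le\frac18.$$

Finally we pass to $\R_+$ by the exponential map. Let $X^m_t$ be the value of $x$ on the function $s\mapsto e^{s/2}\one_{\{s\le\log t\}}$ placed in the $m$-th coordinate. Then $X$ is a copy of $B^\infty$ and $\F_t^X=\F_{\log t}$ up to null sets. We replace $a_j,b_j$ by $e^{a_j},e^{b_j}$. At time $0$ both filtrations are trivial, and we take $d_0=0$.
\end{proof}

\begin{cor}\label{brown}
If $X$ is a copy of $B^\infty$, then $\A(\F^X)\prec\U$ and $H_1(\F^X)\prec\U$.
\end{cor}

\begin{proof}
We may take $X$ as in Theorem \ref{gauss}. Proposition \ref{calderon}, Proposition \ref{contproj} and Lemma \ref{product} give in turn
$$\A(\F^X)\prec\K(\F^X,(s_i))\prec\K(\G,(s_i))\prec\U.$$
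The second assertion follows from \eqref{rep} and Lemma \ref{pel}.
\end{proof}

\section{Filtrations with jumps}\label{s4}

We now extend Corollary \ref{brown} to all filtrations of L\'evy type. The Poisson case is reduced to the Brownian one by excursion theory. The mixed case is then reduced to the Poisson case by a second use of Theorem \ref{gauss}.

\subsection{The Poisson case}

Let $\B$ be the filtration of $B^\infty$, and let $B$ be the first coordinate. Denote by $(\tau_t)$ the inverse local time of $B$ at $0$, and by $e_t$ the excursion made between $\tau_{t-}$ and $\tau_t$. We recall three facts from It\^o's theory \cite[Chapter XII]{RY}.
\begin{itemize}
\item The process $(e_t)$ is a Poisson point process relative to $(\B_{\tau_t})$. We denote its intensity by $\mathbf n$.
\item For $r,s>0$ we have $\mathbf n(|e(s)|\in dr)=c\,s^{-3/2}re^{-r^2/2s}dr$, with a constant $c>0$.
\item Under $\mathbf n$, on $\{e(s)\ne0\}$, the path after time $s$ is a Brownian motion stopped at $0$.
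\end{itemize}

\begin{prop}\label{poisson}
Let $N$ be a Poisson measure and $T$ a countable family of jump times of $N$. Then $\K(\F^N,T)\prec\U$.
\end{prop}

\begin{proof}
We realize $N$ through excursions, in such a way that each mark is known strictly before its excursion ends. Put $r_k=2^{-k}/k$ and $G_k=\{0<|e(4^{-k})|<r_k\}$. Then $\mathbf n(G_k)$ is of order $2^k/k^2$. For $a>0$ and $k$ large,
$$\mathbf n\Big(G_k\cap\Big\{\sup_{s\ge4^{-k}}|e(s)|\ge a\Big\}\Big)\le\frac{r_k}a\,\mathbf n(G_k)\le\frac C{ak^3}.$$
By the Borel--Cantelli lemma, $\mathbf n$-almost every excursion lies in only finitely many $G_k$'s. On $G=\bigcup_kG_k$ we may thus define $\sigma(e)=\min\{4^{-k}:e\in G_k\}$. The event $\{\sigma=4^{-k}\}$ depends only on the path up to time $4^{-k}$, and $e(\sigma)\ne0$.

Let $z(e)$ be the restriction of $e$ to $[0,\sigma(e)]$. The image of $\mathbf n|_G$ under $z$ is $\sigma$-finite, infinite and diffuse. So we may assume that $N$ consists of the points $(t,z(e_t))$ with $e_t\in G$. Then $\F^N$ is immersed in $(\B_{\tau_t})$.

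We claim that $S_i=\tau_{T_i-}+\sigma(e_{T_i})$ is a $\B$-stopping time and that
\begin{equation}\label{early}
\F^N_{T_i}\subset\B_{S_i}.
\end{equation}
Suppose first that $T_i$ is the time $T_{k,m}$ of the $m$-th point with $\sigma=4^{-k}$. Then $S_i$ is the $m$-th instant at which the current excursion has age $4^{-k}$ and satisfies $\sigma=4^{-k}$, so it is a stopping time. By the strong Markov property, $\F^N_{T_i}$ is generated by $T_i$ and the points of $N$ in $[0,T_i]$, up to null sets. These are functions of $B$ stopped at $S_i$, which gives \eqref{early}. A general jump time is handled by splitting along the events $\{T_i=T_{k,m}\}\in\F^N_{T_{k,m}}$.

Let $R_i=\tau_{T_i}$, the first zero of $B$ after $S_i$. On $[S_i,R_i)$ we have $B=B_{S_i}\exp(M-\frac12[M])$, where $M=\int_{S_i}^\cdot dB/B$. Since $B_{R_i}=0$, this forces $\int_{S_i}^{R_i}B_u^{-2}du=\infty$. So there is a stopping time $S_i'<R_i$ such that the predictable process $h_i=\one_{(S_i,S_i']}/|B|$ satisfies $\int h_i^2\,du=1$. We set
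$$Jf=(f_ih_i)_i\quad\mbox{and}\quad (Qg)_i=\E\Big(\int_0^\infty g_i(u)h_i(u)\,du\ \Big|\ \F^N_\infty\Big).$$
By \eqref{early}, $J$ is an isometry from $\K(\F^N,T)$ into $\A(\B)$. The integral defining $(Qg)_i$ is $\B_{R_i}$-measurable, so $(Qg)_i$ is $\F^N_{T_i}$-measurable by \eqref{imm}. Thus $Q$ is a contraction from $\A(\B)$ to $\K(\F^N,T)$, and $QJ=\mathrm{id}$. Corollary \ref{brown} finishes the proof.
\end{proof}

\subsection{The mixed case}

\begin{theorem}\label{upper}
If $\F$ is of L\'evy type, then $H_1(\F)\prec\U$.
\end{theorem}

\begin{proof}
It suffices to treat $\W=\F^X\vee\F^N$, where $N$ has marks in $\R_+$ and Lebesgue intensity. Every interval $(s,t)$ contains a jump time of $N$, namely the time of the first point $(u,z)$ with $s<u<t$ and $z\le1/(t-u)$. By \eqref{rep} and Proposition \ref{calderon}, there is therefore a countable family $T$ of jump times of $N$ such that
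\begin{equation}\label{reduce}
H_1(\W)\prec\R\oplus\K(\W,T).
\end{equation}

Let $N'$ be a Poisson measure independent of $N$, whose marks lie in $\N\times\R_+$ with the product of counting and Lebesgue measures. We take $X$ and $\G$ as in Theorem \ref{gauss}, with $\eta_j$ realized as a function of the restriction of $N'$ to $(a_j,b_j]\times\{j\}\times\R_+$. By assertion (i) of that theorem, $\F^X_t\subset\F^{N'}_t$. The $\sigma$-field $\G_t\vee\F_t^{N'}$ is independent of $(\eta_j:a_j>t)$, so
$$\P(A|\G_t\vee\F^{N'}_t)=\P(A|\G_t)\quad\mbox{for } A\in\F^X_\infty.$$
Conditioning on $\F_t^{N'}$, we see that $\F^X$ is almost immersed in $\F^{N'}$, with the variables $d_t'=\E(d_t|\F^{N'}_t)$.

The same variables show that $\W$ is almost immersed in $\F^{N'}\vee\F^N$. Indeed, $\E(d_t'|\W_t)=\E(d_t'|\F^X_t)$ by independence. By approximation it is enough to consider events $A=\bigcup_lA_l\cap A_l'$, where $A_l\in\F^X_\infty$ and $(A_l')$ is a finite $\F^N_\infty$-measurable partition. For these,
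$$\P(A|\F_t^{N'}\vee\F^N_t)-\P(A|\W_t)=\sum_l\big(\P(A_l|\F_t^{N'})-\P(A_l|\F^X_t)\big)\,\P(A_l'|\F^N_t),$$
which is at most $d_t'$ in absolute value.

Now $\F^{N'}\vee\F^N$ is the filtration of a single Poisson measure, on the disjoint union of the two mark spaces, and the $T_i$'s are jump times of it. Propositions \ref{contproj} and \ref{poisson} give $\K(\W,T)\prec\U$. We conclude by \eqref{reduce} and Lemma \ref{pel}.
\end{proof}

\section{Complemented copies of $\U$}\label{s5}

We turn to the reverse embeddings. They do not require the filtration to be of L\'evy type.

\begin{lemma}\label{lower}
Let $(\rho(t))_{0\le t\le1}$ be an increasing family of finite $\F$-stopping times. Assume that for all $s<t$ there is a uniformly distributed variable which is $\F_{\rho(t)}$-measurable and independent of $\F_{\rho(s)}$. Then $H_1(\F)$ contains a complemented copy of $\U$, made of martingales which vanish at $0$ and are constant after $\rho(1)$.
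\end{lemma}

\begin{proof}
Choose disjoint intervals $[s_q,t_q]\subset[0,1]$, $q\in\Q$, ordered like $\Q$, and let $m_q$ be their midpoints. Let $\xi_q$ be uniform, $\F_{\rho(m_q)}$-measurable and independent of $\F_{\rho(s_q)}$. Let $\eps_q$ be a symmetric sign, $\F_{\rho(t_q)}$-measurable and independent of $\F_{\rho(m_q)}$. All these variables are independent, and we build $\U$ on $\xi=(\xi_q)$.

For a finitely supported $f\in\U$, let $Jf$ be the martingale with terminal value $\sum_qf_q\eps_q$. The martingale $\E(\eps_q|\F_t)$ vanishes up to $\rho(m_q)$ and equals $\eps_q$ from $\rho(t_q)$ on. Hence
$$\sup_t|(Jf)_t|\le\max_q\Big|\sum_{p\le q}f_p\eps_p\Big|+\max_q|f_q|.$$
Doob's inequality in $L_2$, conditionally on $\xi$, gives $\E\sup_t|(Jf)_t|\le3\|f\|$. For $M\in H_1(\F)$ we put
$$(QM)_q=\E\big(\eps_q(M_{\rho(t_q)}-M_{\rho(m_q)})\,\big|\,\xi\big).$$
This depends only on $(\xi_p)_{p\le q}$, because $(\xi_p)_{p>q}$ is independent of $\F_{\rho(t_q)}$. Davis' inequality for $M$ sampled at finitely many stopping times shows that $Q$ is bounded into $\U$. Clearly $QJ=\mathrm{id}$.
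\end{proof}

\begin{prop}\label{contmart}
If $\F$ has a nonconstant continuous martingale, then $\U\prec H_1(\F)$.
\end{prop}

\begin{proof}
Let $M$ be such a martingale with $M_0=0$. Put $\Lambda=[M]_\infty$ and $\theta_u=\inf\{t:[M]_t>u\}$. We use the Dambis--Dubins--Schwarz theorem \cite[V.1.7]{RY}. After enlarging $(\F_{\theta_u})$ by an independent Brownian motion to a filtration $\G$, there is a $\G$-Brownian motion $\beta$ with $M=\beta_{[M]}$. Note that $\F^\beta$ is immersed in $\G$. Let $Y$ be the space of scalar processes in $\A(\F^\beta)$.

The map $Jh=\int h_{[M]}\,dM$ is a contraction from $Y$ to $H_1(\F)$, normed by the bracket. Conversely, let $M'\in H_1(\F)$. The Kunita--Watanabe inequality gives $[M',M]_{\theta_u}=\int_0^uk_v\,dv$, where $\int k_v^2\,dv\le[M']_\infty$. Let $QM'$ be the conditional expectation, given $\F^\beta_\infty$, of the $L_2(\R_+)$-valued variable $k$. By \eqref{imm} its restriction to $[0,u]$ is $\F_u^\beta$-measurable for every $u$, so it has a predictable version. Thus $Q$ is a contraction into $Y$, and
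$$QJh=Zh,\quad\mbox{where } Z_u=\P(\Lambda>u|\F^\beta_\infty).$$
The process $Z$ is $\F^\beta$-adapted, decreasing and right continuous, and $Z_0=\P(\Lambda>0)$ is a positive constant. So $S=1\wedge\inf\{u:Z_u\le Z_0/2\}$ is an a.s. positive $\F^\beta$-stopping time. Multiplication by $Z$ is invertible on the complemented subspace $Y_S$ of processes supported in $[0,S]$. Therefore $Y_S\prec H_1(\F)$.

By It\^o's representation theorem, $Y_S$ is the space of martingales in $H_1(\F^\beta)$ which vanish at $0$ and are constant after $S$. It remains to check the hypothesis of Lemma \ref{lower} in $\F^\beta$, with $\rho(1)\le S$. The process $y_u=\E(e^{u\wedge S-S}|\F^\beta_u)$ is continuous, $y_0$ is a constant less than $1$, and $y_S=1$. Let $\rho(t)$ be the first time it reaches $y_0+t(1-y_0)$. For $s<t$ we have $\rho(s)<\rho(t)\le S$ a.s.

A Brownian motion follows a prescribed path on an initial interval with probability $0$. So the piece of $\beta$ between $\rho(s)$ and $\rho(t)$, together with its duration, has a diffuse conditional law given $\F^\beta_{\rho(s)}$. We code it by a real number and apply its conditional distribution function. This gives the required uniform variable.
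\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{upper} and Proposition \ref{contmart} give $H_1(\F)\prec\U\prec H_1(\F)$, and Lemma \ref{pel} applies.
\end{proof}

\section{Comparison with discrete filtrations}\label{s6}

We will show that discrete time is already too small for a decreasing dyadic filtration. Let $\Delta=\{-1,1\}^{\N}$, with coordinates $(\eps_j)_{j\ge1}$ and Haar probability $m$, and let $\D_k=\sigma(\eps_j:j\ge k)$. Let $\mathsf V$ be the subspace of $L_1(\Delta;\ell_2)$ formed by the sequences $(f_k)_{k\ge1}$ with $f_k\in L_1(\D_k)$. Lemma \ref{product}, with the times $1/k$, gives $\mathsf V\prec\U$. Time runs backwards here, so the norm of Lemma \ref{feff} reads
$$\|\chi\|_*^2=\sup_k\Big\|\E\Big(\sum_{l\le k}\chi_l^2\,\Big|\,\D_k\Big)\Big\|_\infty.$$

\begin{prop}\label{reverse}
Let $(\G_n)_{n\ge0}$ be a filtration and let $Y$ be the space of adapted sequences in $L_1(\ell_2)$. Then $\mathsf V$ is not isomorphic to a complemented subspace of $Y$.
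\end{prop}

The proof studies an operator through the square function of the images of a fine partition, a technique from \cite{JMST,Kal}.

\begin{proof}
Suppose that $J:\mathsf V\to Y$ and $Q:Y\to\mathsf V$ satisfy $QJ=\mathrm{id}$. The letter $C$ denotes constants depending only on $\|J\|$ and $\|Q\|$.

For $A\in\D_k$, let $u_{k,A}\in Y$ be the image under $J$ of $\one_A$ placed at the coordinate $k$. Let $\psi_{k,A}$ be the adapted sequence representing the functional $g\mapsto\int_A(Qg)_k\,dm$. Then
\begin{equation}\label{biorth}
\E\sum_nu_{k,A}(n)\psi_{k,A}(n)=m(A).
\end{equation}
Consider a finite family of such pairs $(k,A)$ in which the sets with the same $k$ are disjoint, and let $\chi_k$ be the indicator of their union. We average over random signs attached to the pairs. The Khintchine--Kahane inequality gives \eqref{e1}, and Lemma \ref{feff} gives \eqref{e2} for every $n_0$:
\begin{gather}
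\E\Big(\sum_{(k,A)}\sum_nu_{k,A}(n)^2\Big)^{1/2}\le C\|\chi\|_{\mathsf V},\label{e1}\\
\E\Big(\sum_{(k,A)}\sum_{n\ge n_0}\psi_{k,A}(n)^2\,\Big|\,\G_{n_0}\Big)\le C\|\chi\|_*^2.\label{e2}
\end{gather}
For $k\le r$, let $\PP_k^r$ be the partition of $\Delta$ generated by $\eps_k,\dots,\eps_r$.

\medskip\noindent\emph{Step 1. Uniform integrability.}
Fix $k$. The sequences $\sum_{A\in\PP_k^r}|u_{k,A}(\cdot)|$ increase with $r$ and have norm at most $\|J\|$. They converge to some $a_k\in Y$. Put
$$s_k^r=\Big(\sum_{A\in\PP^r_k}\sum_nu_{k,A}(n)^2\Big)^{1/2}\le\Big(\sum_na_k(n)^2\Big)^{1/2}.$$
Almost surely, for each $n$, the map $A\mapsto u_{k,A}(n)$ is finitely additive and of bounded variation on the cylinder sets of $\D_k$. By compactness it extends to a signed measure $\mu$. The sum $\sum_{A\in\PP_k^r}\mu(A)^2$ is the $\mu\otimes\mu$-measure of a set which decreases with $r$, so it converges. By dominated convergence, $s_k^r$ has a limit $s_k$, almost surely and in $L_1$. From \eqref{e1} we get, for every finite set $S$ of indices,
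$$\E\Big(\sum_{k\in S}s_k^2\Big)^{1/2}\le C|S|^{1/2}.$$
It follows that $(s_k)$ is uniformly integrable. Otherwise a subsequence would have integrals bounded below on pairwise disjoint events, and the left side would grow linearly in $|S|$.

\medskip\noindent\emph{Step 2. Ordering the times.}
Put $\pi_k^r(n)=\sum_{A\in\PP_k^r}\E|u_{k,A}(n)\psi_{k,A}(n)|$. By \eqref{biorth}, $\sum_n\pi_k^r(n)\ge1$. By Lemma \ref{feff} (i) and \eqref{e2},
$$\sum_{n\ge n_0}\pi^r_k(n)\le C\,\|a_k\one_{[n_0,\infty)}\|_Y,$$
and the right side tends to $0$ as $n_0\to\infty$. From now on $r$ runs through a subsequence along which every $\pi_k^r(n)$ has a limit $\pi_k(n)$. We still have $\sum_n\pi_k(n)\ge1$.

There are $c>0$, an infinite set $S_0$ and finite intervals of integers $I_k$, $k\in S_0$, such that
\begin{equation}\label{order}
\sum_{n\in I_k}\pi_k(n)>4c\quad\mbox{and}\quad\max I_k\le\min I_l\ \mbox{ for } k<l.
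\end{equation}
Indeed, if $\limsup_k\pi_k(n)>0$ for some $n$, we take $I_k=\{n\}$ along a subsequence. Otherwise a gliding hump argument gives successive intervals.

\medskip\noindent\emph{Step 3. Truncation.}
Let $k\in S_0$ and $M_0>0$. For $A\in\PP_k^r$, let $\tilde u_{k,A}(n)$ be $u_{k,A}(n)$ if
$$\sum_{A'\in\PP_k^r}\sum_{n'\le n}u_{k,A'}(n')^2\le M_0^2,$$
and $0$ otherwise. The difference $u-\tilde u$ is adapted and vanishes on $\{s_k^r\le M_0\}$. By Lemma \ref{feff} (i), replacing $u$ by $\tilde u$ decreases $\sum_{n\in I_k}\pi_k^r(n)$ by at most $C\,\E(s_k^r\one_{\{s_k^r>M_0\}})$. By Step 1 we can fix $M_0$, independent of $k$, such that this loss is less than $c$ as soon as $r$ is large enough in terms of $k$.

For a union $F$ of atoms of $\PP_k^r$, define nonnegative random variables by
$$\beta_k(F)^2=\sum_{A\subset F}\sum_{n\in I_k}\tilde u_{k,A}(n)^2\quad\mbox{and}\quad\gamma_k(F)^2=\sum_{A\subset F}\sum_{n\in I_k}\psi_{k,A}(n)^2,$$
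where $A$ runs over $\PP_k^r$. We have $\beta_k(\Delta)\le M_0$ and $\E\gamma_k(\Delta)^2\le C$. So for some $M\ge M_0$, independent of $k$ and $r$, the expectation of $\beta_k(\Delta)\gamma_k(\Delta)$ on $\{\gamma_k(\Delta)>M\}$ is at most $c$. We redefine $\gamma_k$ to be $0$ on this event.

The set functions $\beta_k^2$ and $\gamma_k^2$ are now additive, of total mass at most $M^2$, and $\beta_k$ is $\G_{\max I_k}$-measurable. For $r$ large in terms of $k$, and $k\le K\le r$, the Cauchy--Schwarz inequality and \eqref{order} give
\begin{equation}\label{mass}
\E\sum_{F\in\PP_K^r}\beta_k(F)\gamma_k(F)\ge2c.
\end{equation}

\medskip\noindent\emph{Step 4. Coincidences.}
For $k,l\le K\le r$ put
$$\Gamma(k,l,K)=\E\sum_{F\in\PP_K^r}\beta_k(F)^2\gamma_l(F)^2\le M^4.$$
We claim that there are an integer $p$ and $\kappa>0$, depending only on $c$, $C$ and $M$, with the following property. If $S\subset S_0$ has $p$ elements, $\max S\le K\le r$ and \eqref{mass} holds for all $k\in S$, then $\Gamma(k,l,K)\ge\kappa$ for some $k<l$ in $S$.

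Write $\int$ for $\E\sum_{F\in\PP_K^r}$, and set
$$w=\Big(\frac1p\sum_{k\in S}\beta_k^2\Big)^{1/2},\qquad v=\Big(\frac1p\sum_{k\in S}\gamma_k^2\Big)^{1/2},\qquad\lambda=\frac1p\sum_{k\in S}\beta_k\gamma_k\le wv.$$
For each $F$, inequality \eqref{e1} with $\chi_k=\one_F$, $k\in S$, gives $\E w(F)\le Cm(F)$. Thus $\int w\le C$. Since $\int v^2\le M^2$, H\"older's inequality gives $\int\lambda^{2/3}\le(CM)^{2/3}$. On the other hand, by \eqref{mass},
$$2c\le\int\lambda\le\Big(\int\lambda^{2/3}\Big)^{3/4}\Big(\int\lambda^2\Big)^{1/4}.$$
Hence $\int\lambda^2\ge2\kappa_0$, where $\kappa_0=8c^4/(CM)^2$. In the expansion of $\int\lambda^2$ the diagonal terms contribute at most $M^4/p$. If $p\ge M^4/\kappa_0$, some $k<l$ in $S$ therefore satisfy
$$\kappa_0\le\int\beta_k\gamma_k\beta_l\gamma_l\le\Gamma(k,l,K)^{1/2}\,\Gamma(l,k,K)^{1/2}\le M^2\,\Gamma(k,l,K)^{1/2}.$$
This proves the claim, with $\kappa=\kappa_0^2/M^4$.

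\medskip\noindent\emph{Step 5. Conclusion.}
Fix $q>p$. By Ramsey's theorem there is a finite set $S_1\subset S_0$ such that every two-colouring of its triples has a homogeneous subset with $q+1$ elements. Take $r\ge\max S_1$ so large that \eqref{mass} holds on $S_1$. Colour the triple $k<l<K$ according to whether $\Gamma(k,l,K)\ge\kappa$, and let $k_0<\dots<k_q$ be homogeneous. By Step 4, applied with $K=k_q$, all its triples satisfy $\Gamma\ge\kappa$.

For $A\in\PP^r_{k_0}$, let $A_j$ be the atom of $\PP^r_{k_j}$ containing $A$. By additivity of $\beta_{k_0}^2$,
\begin{equation}\label{final}
(q-1)\kappa\le\sum_{j=1}^{q-1}\Gamma(k_0,k_j,k_{j+1})=\E\sum_{A\in\PP^r_{k_0}}\beta_{k_0}(A)^2\sum_{j=1}^{q-1}\gamma_{k_j}(A_{j+1})^2.
\end{equation}
Fix $A$. Let $\chi_{k_j}=\one_{A_{j+1}}$ for $1\le j<q$, the other coordinates of $\chi$ being $0$. If $k_{j+1}\le k$, then
$$m(A_{j+1}|\D_k)\le2^{k_{j+1}-\min(k,r+1)},$$
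and at most one $j$ satisfies $k_j\le k<k_{j+1}$. Hence $\|\chi\|_*^2\le3$. Let $n_0=\max I_{k_0}$. By \eqref{order} and \eqref{e2},
$$\E\Big(\sum_{j=1}^{q-1}\gamma_{k_j}(A_{j+1})^2\,\Big|\,\G_{n_0}\Big)\le3C.$$
Since $\beta_{k_0}$ is $\G_{n_0}$-measurable, \eqref{final} yields $(q-1)\kappa\le3CM^2$. This is false for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondiscrete}]
We identify $H_1((\G_n))$ with the subspace of martingale difference sequences in $Y$. L\'epingle's inequality \cite{Lep} states that $\|(\E(g_n|\G_{n-1}))_{n\ge1}\|\le2\|g\|$ for $g\in Y$. This subspace is therefore complemented. As $\mathsf V\prec\U$, the result follows from Proposition \ref{reverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}]
In case (i) the increments of the process have diffuse laws \cite[Theorem 27.4]{Sat}. So Lemma \ref{lower} applies with $\rho(t)=t$. Together with Theorem \ref{upper} and Lemma \ref{pel}, it gives $H_1(\F)\simeq\U$.

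In case (ii), let $T_1<T_2<\cdots$ be the times at which the process jumps. As in \eqref{rep}, we have $H_1(\F)\simeq\R\oplus\K(\F,(T_n))$. The $\sigma$-field $\F_{T_n}$ is generated by the first $n$ pairs formed by a waiting time and a jump. These pairs are independent and have a diffuse law, so $\K(\F,(T_n))$ is isometric to $\U(\N)$. The summand $\R$ is absorbed by the first coordinate of $\U(\N)$, which is a copy of $L_1$.

Finally, $\U(\N)$ is a space $Y$ as in Proposition \ref{reverse}. It is therefore not isomorphic to $\U$.
\end{proof}

\section*{Appendix}

We mention two problems that our methods leave open. Proposition \ref{contmart} holds for all filtrations, whereas Theorem \ref{upper} uses the independent increments of $\W$ in an essential way.

\begin{pb}
Does $H_1(\F)\prec\U$ hold for every filtration on a separable probability space?
\end{pb}

By Lemma \ref{pel}, $\U(L)\simeq\U$ whenever the countable order $L$ contains a copy of $\Q$. By Proposition \ref{reverse}, $\U(\N)$ and $\U(-\N)$ are not isomorphic.

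\begin{pb}
Classify the spaces $\U(L)$ when $L$ contains no copy of $\Q$.
\end{pb}

\end{document}
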